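\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\vskip 6pt\noindent{\bf #1}}

\begin{document}

\title{A short proof of an upper bound on Reidemeister moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coward and Lackenby's bound on the number of Reidemeister moves between two diagrams of a link. A counting argument in hyperbolic space replaces the canonical hierarchy, and the height of the tower of exponentials drops from exponential to linear.
\end{abstract}

\maketitle

\section{Introduction}

Reidemeister's theorem connects any two diagrams of a link by a finite sequence of moves, but gives no estimate of its length. Hass and Lagarias \cite{HL} found an estimate for the unknot. Coward and Lackenby \cite{CL} found one for all links: if the two diagrams have $n$ crossings between them, then $\exp^{(c^n)}(n)$ moves suffice, where $c=10^{1,000,000}$. This paper gives a shorter proof, which yields the following.

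\begin{theorem}\label{main}
Let $D_1$ and $D_2$ be connected diagrams of the same link, with $n\geq 1$ crossings in total. Then they are related by at most $\exp^{(10^{12}n)}(n)$ Reidemeister moves.
\end{theorem}

Here $\exp(x)=2^x$, and $\exp^{(r)}$ is its $r$-fold iterate. Links may be oriented or unoriented, and diagrams are taken up to ambient isotopy of the plane. Since $10^{12}n\leq c^n$, this contains the theorem of \cite{CL}, and so solves the equivalence problem for links in the same way. (When $n=0$ both diagrams are circles. They are equal unless oppositely oriented, in which case two moves relate them.)

The proof in \cite{CL} reworks Mijatovi\'c's bound on Pachner moves \cite{Mi1,Mi2,Mi3}, which follows Haken's approach to the homeomorphism problem. Lackenby \cite{La} has since obtained a polynomial bound, but with a polynomial that depends on the link. Kuperberg \cite{Ku} and Scull \cite{Sc} have bounded the running time of homeomorphism algorithms for closed 3-manifolds by comparing geometric structures.

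We work with homeomorphisms in place of Pachner moves. The \emph{size} of a polyhedron or PL map is, roughly, the number of simplices needed to describe it; see Section~\ref{sec:pl}. Most of the paper is devoted to the next result.

\begin{theorem}\label{extend}
Let $M\subset S^3$ be the exterior of a non-split link that has a diagram with at most $n$ crossings, where $n\geq1$. Let $h$ be a homeomorphism of $S^3$, and let $M'=h(M)$. Suppose that $M$, $M'$ and $h|\partial M$ have size at most $m\geq10^6$. Then $h|\partial M$ extends to a homeomorphism $M\to M'$ of size at most $\exp^{(10^{11}n)}(m)$.
\end{theorem}

A small homeomorphism gives a short sequence of moves, as follows. We regard $S^3$ as the double of a tetrahedron $\Delta\subset\R^3$.

\begin{theorem}\label{moves}
Let $L$ and $L'$ be links in the interior of $\Delta$, each with at most $m\geq10^6$ edges, that project to diagrams. If an orientation-preserving homeomorphism of $S^3$ of size at most $m$ takes $L$ to $L'$, then the diagrams are related by at most $\exp^{(100)}(m)$ Reidemeister moves.
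\end{theorem}

To prove Theorem~\ref{extend}, we cut $M$ along a hierarchy and $M'$ along its image. Normal surface theory shows that a surface $S$ and its image $h(S)$ can both be made small. The difficulty is that the \emph{map} $S\to h(S)$ may still be very complicated. Haken's method deals with this by making the later surfaces canonical. That requires an analysis of the annuli and $I$-bundles at every level, and a way of avoiding fibres, and it accounts for most of \cite{Mi2,Mi3}.

We bound the map directly. The two triangulations give two ways of cutting $S$ into triangles, both of which are short in a hyperbolic metric. Join them by flips, with no control over how many. The straightened surfaces along the way have bounded area, so each has a short generating set for its fundamental group. There are only boundedly many short generating sets, and consecutive ones are close. Hence the first is close to the last. No canonical hierarchy is needed, and fibres are allowed.

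Several ingredients are borrowed. Interpolating between straightened surfaces and then using the pigeonhole principle is the idea behind the covering theorem of Thurston and Canary \cite{Ca}. Bounding a hyperbolic structure by real algebraic geometry is due to Kuperberg \cite{Ku}; see also \cite{Sc}. The reflection trick of Section~\ref{sec:notori} goes back to Thurston and Davis \cite{Da}. The use of Alexander's trick, the count of diagrams and the reduction to non-split links are variants of arguments in \cite{CL}. We quote geometrisation and standard 3-manifold topology. From Mijatovi\'c's work we need only a theorem about the 3-ball, and no result of \cite{CL} is assumed.

The paper is organised as follows. Section~\ref{sec:pl} fixes the PL conventions. Section~\ref{sec:moves} proves Theorem~\ref{moves}, and Section~\ref{sec:main} deduces Theorem~\ref{main} from Theorem~\ref{extend}. Sections~\ref{sec:normal} and~\ref{sec:hyp} collect the normal surface theory and hyperbolic geometry. Sections~\ref{sec:notori} and~\ref{sec:extend} prove Theorem~\ref{extend}, apart from the counting argument, which is in Section~\ref{sec:count}.

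\section{Piecewise linear preliminaries}\label{sec:pl}

The \emph{size} of a triangulated polyhedron is its number of simplices. The size of a subpolyhedron is the least size of a subdivision in which it is a subcomplex. The size of a PL map is the least size of a subdivision of the domain whose simplices are mapped affinely into simplices.

Each statement below starts from data of size at most some $m\geq10^6$. We call a number \emph{bounded} if it is at most $\exp^{(k)}(m)$ for an absolute constant $k$, and an object \emph{bounded} if its size is. In each lemma, and in each single step of a construction, one can take $k=100$. We check this at the end of Section~\ref{sec:extend}.

Unions, compositions, inverses, regular neighbourhoods and cutting increase size polynomially. By Cramer's rule, the homology and cohomology of a bounded complex are generated by bounded cycles and cocycles, as are the kernels of maps induced by inclusions. We use these facts freely.

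\begin{theorem}[{\cite[Theorem 5.2]{Mi1}}]
A triangulation of the 3-ball with $t$ tetrahedra can be changed to the cone on its boundary by at most $\exp(10^8t^2)$ interior Pachner moves.
\end{theorem}

We have rounded the bound up. Each move is realised by a homeomorphism that is the identity on the boundary. Coning now gives the next statement, which for discs is elementary.

\begin{corollary}\label{cone}
A bounded homeomorphism between the boundaries of two bounded discs, or of two bounded 3-balls, extends to a bounded homeomorphism.
\end{corollary}

\begin{lemma}\label{torus}
Let $T\subset S^3$ be a torus and $h$ a homeomorphism of $S^3$. If $T$ and $h(T)$ are bounded, then $h|T$ is isotopic to a bounded homeomorphism.
\end{lemma}

\begin{proof}
On each side of $T$, exactly one slope is null-homologous. These two slopes are bounded and form a basis of $H_1(T)$. The map $h$ takes them to the corresponding slopes on $h(T)$. So it acts on homology by a bounded matrix.
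\end{proof}

Let $F$ be a compact connected orientable surface with non-empty boundary, other than a disc. Let $V$ consist of one point from each boundary component, and fix $p\in V$. A \emph{marking} is a decomposition of $F$ into triangles by arcs, with vertex set $V$. A bounded surface has a bounded marking. For a path $\gamma$ with ends in $V$, let $|\gamma|_\tau$ be the least length of an edge path of the marking $\tau$ that is homotopic to $\gamma$. Let $G(\tau)$ be the generating set $\{\gamma\in\pi_1(F,p):|\gamma|_\tau\leq2|V|\}$.

\begin{lemma}\label{surface}
Let $h\colon F\to F'$ be a homeomorphism of bounded surfaces. Let $\tau_0$ be a bounded marking of $F$, and let $\tau_1$ be the preimage of a bounded marking of $F'$, with the same vertices.
\begin{enumerate}
\item[(a)] If $h|\partial F$ is bounded and $|e|_{\tau_0}$ is bounded for each edge $e$ of $\tau_1$, then $h$ is isotopic relative to $\partial F$ to a bounded homeomorphism.
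\item[(b)] If there is $g\in\pi_1(F,p)$ such that $|g\gamma g^{-1}|_{\tau_0}$ is bounded for all $\gamma\in G(\tau_1)$, then $h$ is isotopic to a bounded homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After removing bigons, $\tau_1$ crosses $\tau_0$ a bounded number of times, so we may take it to be bounded in $F$. Make $h$ bounded on its edges and apply Corollary~\ref{cone} to its triangles.

(b) For $v\in V$, let $b_v$ be the boundary loop at $v$, and let $\alpha_v$ be a shortest edge path of $\tau_1$ from $p$ to $v$. Then $g\alpha_vb_v\alpha_v^{-1}g^{-1}$ has bounded $\tau_0$-length. Since $\pi_1(F)$ is free and $b_v$ generates its own centraliser, $g\alpha_v=\beta_vb_v^{k_v}$ with $|\beta_v|_{\tau_0}$ bounded. So for each edge $e$ of $\tau_1$, from $v$ to $w$, the path
$$b_v^{k_v}\,e\,b_w^{-k_w}=\beta_v^{-1}\,(g\alpha_v\,e\,\alpha_w^{-1}g^{-1})\,\beta_w$$
has bounded $\tau_0$-length. Thus (a) applies after rotating the boundary components.
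\end{proof}

\section{From homeomorphisms to Reidemeister moves}\label{sec:moves}

A \emph{triangle move} slides a polygonal link across a flat triangle that meets it in one or two sides. We also allow vertices to be inserted in, or deleted from, straight segments. Two links in $\R^3$ are \emph{$k$-isotopic} if such moves join them through links with at most $k$ edges. The number of moves is not restricted.

A small generic displacement of a vertex is achieved by two triangle moves. So any continuous motion of a link with $k$ edges can be approximated by a $(k+2)$-isotopy with the same ends. Theorem~\ref{moves} follows from the next two lemmas.

\begin{lemma}\label{reid}
If $k$ is bounded, then diagrams of $k$-isotopic links are related by a bounded number of Reidemeister moves.
\end{lemma}

\begin{proof}
Put the triangle moves in general position, and perform each by dragging a vertex across the triangle. As in the proof of Reidemeister's theorem, the projection changes by Reidemeister moves. Each diagram has at most $(k+2)^2$ crossings and at most $k$ components. Such a diagram is determined by its decorated graph, the cyclic orders at the vertices, and the way its components and outer faces are nested. So there are boundedly many of them, and a shortest sequence through them visits none twice.
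\end{proof}

\begin{lemma}\label{iso}
Let $h$ be a bounded orientation-preserving homeomorphism of $S^3$, and let $L$ be a bounded link. If $L$ and $h(L)$ lie in the interior of $\Delta$, then they are $k$-isotopic for a bounded $k$.
\end{lemma}

\begin{proof}
Let $X$ be the cone on $L$ from a point $p$ in the interior of $\Delta$. Since $h(X)$ is 2-dimensional, it misses a small homothetic copy $\delta$ of the other tetrahedron of $S^3$, lying in the interior of that tetrahedron. There is a bounded embedding $e\colon S^3-{\rm int}(\delta)\to\R^3$ that is the identity on $\Delta$: map the region between $\Delta$ and $\delta$ to a collar outside $\Delta$. Then $f=eh$ is defined near $X$, and $f(L)=h(L)$.

Shrink $L$ towards $p$, and translate it slightly, to get a tiny copy $L^*$ in a simplex on which $f$ is affine. Approximate this motion by triangle moves near $X$. The map $f$ sends each link in the sequence to a bounded link, and each triangle to a bounded disc. Sliding a link across such a disc, one triangle at a time, keeps it bounded. So $f(L)$ is $k$-isotopic to $f(L^*)$ for a bounded $k$.

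Finally, $f(L^*)$ is the image of $L$ under an orientation-preserving affine map, and the group of these maps is connected.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section we assume Theorem~\ref{extend}. It suffices to treat oriented links. Using F\'ary's theorem, realise $D_1$ and $D_2$ by polygonal links $L_1$ and $L_2$ in the interior of $\Delta$, of size at most $m=\exp^{(10)}(n)$.

Suppose first that the link is non-split. Identify a regular neighbourhood of each component with $S^1\times D^2$ by a bounded homeomorphism that respects the core and the zero framing. This gives a bounded homeomorphism between neighbourhoods of $L_1$ and $L_2$. Since the links are isotopic, it extends to an orientation-preserving homeomorphism of $S^3$. Apply Theorem~\ref{extend} to the exteriors, and then Lemma~\ref{iso}. We find that $L_1$ and $L_2$ are $k$-isotopic, where $k\leq\exp^{(10^{11}n+1000)}(n)$.

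Now let $L$ be a split link of size at most $m$. Its exterior contains a splitting sphere that is a fundamental normal surface, and hence bounded \cite{HLP}. This divides $S^3$ into two balls, and $L$ into sublinks $L'$ and $L''$. By Corollary~\ref{cone}, each ball is boundedly homeomorphic to a tetrahedron. So a bounded homeomorphism that is the identity on the sphere pushes $L'$ and $L''$ radially into tiny neighbourhoods of two points in the interior of $\Delta$.

Apply Lemma~\ref{iso} to $L$, and then to $L'$ and $L''$ separately. This shows that $L$ is $k$-isotopic, for a bounded $k$, to the distant union of copies of $L'$ and $L''$. These sublinks again have size at most $m$. By induction, $L$ is $k$-isotopic to the distant union of its non-split factors, with $k$ still bounded in terms of $m$.

The non-split factors of $L_1$ and $L_2$ are isotopic in pairs, and they project to diagrams with at most $n$ crossings. So the first case applies to each pair. In all cases, then, $L_1$ and $L_2$ are $k$-isotopic with $k\leq\exp^{(10^{11}n+2000)}(n)$. Lemma~\ref{reid} completes the proof of Theorem~\ref{main}. \qed

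\section{Normal surfaces of bounded size}\label{sec:normal}

Throughout this section, $N$ is a bounded compact irreducible 3-manifold that embeds in $S^3$. In particular, every closed surface in $N$ is orientable and separating.

The following is the standard theorem on least weight normal surfaces \cite[4.1.36, 6.3.20, 6.3.21]{Ma}, in the form recorded in \cite[Section 2]{La}. A \emph{pattern} is a simplicial trivalent graph $P\subset\partial N$, possibly empty. Boundary-compressions with respect to $P$ are required to miss $P$.

\begin{theorem}\label{normal}
Suppose that $\partial N-P$ is incompressible. Let $S\subset N$ be an orientable surface that is incompressible, is boundary-incompressible with respect to $P$, and has no spherical or boundary-parallel component. Then $S$ is isotopic, preserving $P$, to a sum of fundamental normal surfaces with the following property. Each component of each partial sum is incompressible and boundary-incompressible with respect to $P$, and is neither a sphere nor a disc missing $P$. If $P$ is empty, it is not a boundary-parallel annulus or torus.
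\end{theorem}

With $t$ tetrahedra, the coordinates of a fundamental surface are at most $t2^{7t+2}$ \cite{HLP}. So fundamental surfaces are bounded.

\begin{corollary}\label{free}
Suppose that $\partial N$ consists of incompressible tori.
\begin{enumerate}
\item If $N$ contains an essential torus, it contains a bounded one.
\item If $N$ is hyperbolic, then every orientable essential surface $S$ with $|\chi(S)|$ bounded is isotopic to a bounded surface.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $P$ empty. In (1), every summand is an essential torus. In (2), every summand has negative Euler characteristic, so there are at most $|\chi(S)|$ of them.
\end{proof}

\begin{corollary}\label{rel}
Let $S\subset N$ be an orientable incompressible surface with no closed or boundary-parallel component. Suppose that $\partial S$ and $|\chi(S)|$ are bounded. Then there is a bounded surface $S_0$, with no spherical component, such that $\partial S_0=\partial S$ and $\chi(S_0)=\chi(S)$. If $N$ contains no incompressible torus, we may take $S_0$ to be the image of $S$ under a homeomorphism that fixes $\partial N$.
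\end{corollary}

\begin{proof}
Choose a bounded pattern $P$ that cuts $\partial N$ into discs, each meeting $\partial S$ in at most one arc. A boundary-compression missing $P$ could be slid off $\partial N$ to give a compression. So Theorem~\ref{normal} applies.

At most $|\partial S\cap P|$ summands meet $P$, and each has $\chi\leq1$. The others are closed, so they are incompressible tori or have $\chi<0$. Hence boundedly many summands are not tori. Let $S_0$ be their sum. Its boundary differs from $\partial S$ by an isotopy preserving $P$, and we restore it by a bounded homeomorphism supported in a collar.
\end{proof}

\begin{lemma}\label{annuli}
Suppose that $N$ is Seifert fibred and is not a solid torus.
\begin{enumerate}
\item Any two components $T_1\neq T_2$ of $\partial N$ are joined by a bounded essential annulus.
\item If such an annulus $A$ is only assumed to have bounded boundary, then a homeomorphism fixing $\partial N$ takes it to a bounded annulus.
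\item If $\partial N$ is connected, then $N$ has just one essential annulus up to isotopy, and this may be taken to be bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ contains no Klein bottle, its base is orientable and at most one singular fibre has order two. Essential annuli are vertical, after a choice of fibration if $N=T^2\times I$. A neighbourhood of an essential M\"obius band is a fibred solid torus around a singular fibre of order two. So there are no two disjoint such bands.

(1) Apply Theorem~\ref{normal}, with $P$ empty, to a vertical annulus joining $T_1$ to $T_2$. Every summand has $\chi=0$. The boundary of the annulus is non-zero in both $H_1(T_1;\Z/2)$ and $H_1(T_2;\Z/2)$, and the same is true for the sum of some one or two of the summands. This sum does not contain two M\"obius bands, so it contains an annulus joining $T_1$ to $T_2$.

(2) For the same reason, the surface $S_0$ of Corollary~\ref{rel} contains an annulus with boundary $\partial A$. This annulus and $A$ lie over two arcs in the base with the same ends. Some homeomorphism of the base takes one arc to the other, and is the identity on the boundary and near the cone points. It lifts to $N$.

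(3) Here $N$ is a torus knot exterior, so the annulus is unique. Any summand with boundary is an essential annulus or M\"obius band. In the second case, take its double.
\end{proof}

We need two further results. The first is due to Jaco and Tollefson \cite[Theorem 6.2]{JT}.

\begin{theorem}\label{discs}
There is a system of disjoint essential discs, each a vertex normal surface, that cuts $N$ into pieces with incompressible boundary. In particular, this system is bounded.
\end{theorem}

The second is Kneser--Haken finiteness \cite{He}: a manifold with $t$ tetrahedra contains at most $100t$ disjoint, pairwise non-parallel, closed incompressible surfaces. The manifold $M$ of Theorem~\ref{extend} has a triangulation with at most $10^6n$ tetrahedra \cite[Section 7]{HLP}. So it contains at most
$$\kappa=10^8n$$
such surfaces.

\section{Hyperbolic structures of bounded size}\label{sec:hyp}

Let $Y$ be a bounded compact orientable 3-manifold whose interior is a finite volume hyperbolic manifold $\HH/\Gamma$. We allow $Y$ to be closed. Define the thick part and the cusps using the Margulis constant $0.1$, and let $o\in\HH$ lie over the thick part.

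\begin{lemma}\label{orbit}
Let $x\in\HH$ be within a bounded distance of $\Gamma o$. Then a ball of bounded radius contains $gx$ for only boundedly many $g\in\Gamma$. If $b\in\Gamma$ is parabolic and $d(x,b^kx)$ is bounded, then $|k|$ is bounded.
\end{lemma}

\begin{proof}
The points of $\Gamma o$ are at least $0.1$ apart, so the first claim follows by comparing volumes. The second follows because $d(x,b^ix)$ increases with $|i|$.
\end{proof}

We use two quoted results. The first is local rigidity \cite{We,Ga}: any representation of $\Gamma$ near the holonomy, in which the peripheral elements remain unipotent, is conjugate to the holonomy. The second follows from the explicit estimate of Basu and Roy \cite[Theorem 4]{BR}. Consider the common zeros in $\R^k$ of $s$ integer polynomials of degree at most $d$, with coefficients of at most $t$ bits. Each component of this set contains a point of norm at most $\exp^{(4)}(k+s+d+t)$.

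\begin{proposition}\label{geometry}
There is a bounded number $R$ with the following properties.
\begin{enumerate}
\item Some equivariant map $u$, from the vertices of the universal cover of $Y$ to $\HH$, sends adjacent vertices to points at most $R$ apart.
\item Every point of $\HH$ that does not lie over a cusp is within $R$ of $\Gamma o$.
\item Every loxodromic element of $\Gamma$ has translation length at least $1/R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Collapsing a maximal tree gives a bounded presentation of $\Gamma$, with bounded words for generators of the peripheral subgroups. The homomorphisms $\Gamma\to O(3,1)$ that send these words to unipotent matrices form a real algebraic set, defined by bounded data. The conjugates of the holonomy form an open subset, by local rigidity. They form a closed subset, since the holonomy is irreducible. So some conjugate has bounded matrix entries on the generators. Hence some $x\in\HH$ is moved a bounded distance by every generator. Send the vertices of one lift of the tree to $x$.

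(2) Extend $u$ to a straight map $f\colon Y\to\HH/\Gamma$. Its image has bounded diameter. Extend $f$ over $\partial Y\times[0,\infty)$ using geodesic rays to the parabolic fixed points. The result is proper and has degree one, so it is onto. The peripheral generators move the start of each ray a bounded distance, and this displacement decays exponentially along the ray. So the rays are inside the cusps after a bounded time. Hence the complement of the cusps lies in a set of bounded diameter.

(3) Let $g$ have translation length $\lambda<1$. By (2), after conjugating $g$, its axis passes within $R$ of $o$. So the elements $g^i$, for $0\leq i\leq1/\lambda$, move $o$ by at most $2R+1$. By Lemma~\ref{orbit}, $1/\lambda$ is bounded. Now increase $R$.
\end{proof}

\begin{lemma}\label{pair}
Let $a,b\in\Gamma$ be elements that do not commute, and let $r$ be bounded. The set of points that both move by at most $r$ lies within $R+r$ of $\Gamma o$, and has bounded diameter.
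\end{lemma}

\begin{proof}
If such a point were deeper than $r$ in a horoball over a cusp, then $a$ and $b$ would preserve the horoball, and so would commute. Thus each point $z$ of the set is within $R+r$ of $g_zo$, for some $g_z\in\Gamma$.

By Lemma~\ref{orbit}, the pair $(g_z^{-1}ag_z,\,g_z^{-1}bg_z)$ takes boundedly many values. If $z$ and $z'$ give the same pair, then $g_zg_{z'}^{-1}$ commutes with $a$ and $b$. It is therefore trivial, and $d(z,z')\leq2(R+r)$. So the set is covered by boundedly many bounded balls. It is also convex.
\end{proof}

\begin{corollary}\label{agree}
Suppose that two bounded triangulations of $Y$ agree on a subcomplex $X$, each component of which carries a non-abelian subgroup of $\Gamma$. Let $u_0$ and $u_1$ be the maps that Proposition~\ref{geometry} provides for them. Then for each vertex $v$ over $X$, the points $u_0(v)$ and $u_1(v)$ are a bounded distance from each other and from $\Gamma o$.
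\end{corollary}

\begin{proof}
Apply Lemma~\ref{pair} to two bounded loops in $X$, based at the image of $v$, that do not commute.
\end{proof}

We can now state the result that replaces the canonical hierarchy. It is proved in Section~\ref{sec:count}.

\begin{theorem}\label{key}
Let $F\subset Y$ be a $\pi_1$-injective surface with $|\chi(F)|$ bounded, and let $H=\pi_1(F)\leq\Gamma$. Let $\tau_0$ and $\tau_1$ be markings of $F$ with vertex set $V$, and let $\tilde V$ be the preimage of $V$ in the universal cover of $F$. For $i=0,1$, let $u_i\colon\tilde V\to\HH$ be an $H$-equivariant map that sends the ends of each lifted edge of $\tau_i$ to points a bounded distance apart.
\begin{enumerate}
\item[(a)] Suppose that $Y$ is closed and $u_0=u_1$. Then $|e|_{\tau_0}$ is bounded for each edge $e$ of $\tau_1$.
\item[(b)] Suppose that $\chi(F)<0$ and that every parabolic simple closed curve in $F$ is boundary-parallel in $F$. Then there is $g\in\Gamma$, normalising $H$, such that $|g\gamma g^{-1}|_{\tau_0}$ is bounded for all $\gamma\in G(\tau_1)$.
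\end{enumerate}
\end{theorem}

\section{Manifolds without tori}\label{sec:notori}

We prove Theorem~\ref{extend} by cutting $M$ and $M'$ in parallel. At each stage we have a possibly disconnected manifold $N$, obtained from $M$ by successive cuts along orientable incompressible surfaces. We also have a homeomorphism $h\colon N\to N'$ to the corresponding manifold obtained from $M'$. The manifolds $N$ and $N'$ and the map $h|\partial N$ are bounded. Each component of $N$ is irreducible, embeds in $S^3$, and is $\pi_1$-injective in $M$.

To \emph{adjust} $h$ is to replace it by another homeomorphism with the same restriction to $\partial N$. The result still glues up to a homeomorphism $M\to M'$. A surface $S\subset N$ is \emph{controlled} if $S$, $h(S)$ and $h|S$ are all bounded. A \emph{step} consists of adjusting $h$ so that some surface is controlled, and cutting along that surface. We treat all components of $N$ at once.

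In this section we finish the process when no tori are left. To use Theorem~\ref{key}(a), we must place each piece in a closed hyperbolic manifold.

Let $Q$ be a compact connected orientable irreducible 3-manifold with non-empty boundary, other than a ball. Let $K$ be a triangulation of $\partial Q$ that is \emph{flag-no-square}, meaning that it is flag and every cycle of four edges has a diagonal. Any triangulated surface has such a subdivision of linear size \cite{Dr}. Take one copy of $Q$ for each function from the vertices of $K$ to $\Z/2$. Whenever two functions differ only at $v$, glue the two copies by the identity along the 2-cell dual to $v$. Call the result $\hat Q$.

\begin{lemma}\label{mirror}
If $\pi_1(Q)$ contains no $\Z^2$, then $\hat Q$ is a closed orientable hyperbolic manifold, and $\pi_1(Q)$ injects into $\pi_1(\hat Q)$.
\end{lemma}

\begin{proof}
By \cite[Section 11.1]{Da}, $\hat Q$ is a closed aspherical manifold that retracts onto $Q$, and $\pi_1(\hat Q)$ has finite index in $W\rtimes\pi_1(Q)$. Here $W$ is the right-angled Coxeter group defined by the lift $\tilde K$ of $K$ to the universal cover of $Q$. Adjacent copies of $Q$ can be oriented oppositely, so $\hat Q$ is orientable. By geometrisation, it suffices to show that $W\rtimes\pi_1(Q)$ has no subgroup $Z\cong\Z^2$.

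Such a subgroup would contain some $w\neq1$ in $W$. The generators that occur in a shortest conjugate of $w$ form a finite non-empty set of vertices of $\tilde K$, which depends only on the conjugacy class of $w$ in $W$. The image of $Z$ in $\pi_1(Q)$ preserves this set. As $\pi_1(Q)$ is torsion-free and acts freely, that image is trivial. So $Z$ lies in the Coxeter group of a finite full subcomplex of $\tilde K$. But this subcomplex is flag-no-square, so its group is word-hyperbolic by Moussong's theorem \cite[Section 12.6]{Da}.
\end{proof}

\begin{proposition}\label{notori}
Suppose that no component of $N$ has $\Z^2$ in its fundamental group. Then $N$ can be cut into balls in at most $2\kappa+5$ steps.
\end{proposition}

\begin{proof}
We alternate between two kinds of step.

\step{Discs.} Let $E$ be the disc system from Theorem~\ref{discs}. Then $h(\partial E)$ is bounded. By Corollary~\ref{rel}, we may adjust $h$ so that $h(E)$ is bounded. By Corollary~\ref{cone} and Alexander's trick, we may also make $h|E$ bounded. Cut along $E$.

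\step{Non-separating surfaces.} Each component $Q$ that is not a ball now has incompressible boundary, with all components of genus at least two. A bounded non-trivial cocycle gives a bounded homologically non-trivial oriented surface in $Q$. Compress it fully, and keep a non-separating component $S$. This is not closed and is not a disc, and $\partial S$ and $|\chi(S)|$ are bounded. Applying Corollary~\ref{rel} in $Q$ and then in $h(Q)$, we may assume that $S$ and $h(S)$ are bounded.

Choose a bounded flag-no-square triangulation of $\partial Q$, and form $\hat Q$. It has two bounded triangulations, one from $Q$ and one pulled back from $h(Q)$. After subdividing, they agree on $\partial Q$. Choose markings $\tau_0$ and $\tau_1$ of $S$, with the same vertices, that are bounded in the respective triangulations. The maps $u_0$ and $u_1$ of Proposition~\ref{geometry} are boundedly close over $\partial Q$, by Corollary~\ref{agree}. So $u_0$ gives bounded length to the edges of both markings. By Theorem~\ref{key}(a) and Lemma~\ref{surface}(a), we may adjust $h$ so that $S$ is controlled. Cut along $S$.

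\step{Termination.} Let $Q_1\supset\dots\supset Q_k$ be components, other than balls, that arise after successive disc steps. Shrink each into the interior of the previous one. Their boundaries are disjoint and incompressible in $M$. Some non-zero class in $H^1(Q_{j-1})$ vanishes on $Q_j$, so $Q_j$ is not a deformation retract of $Q_{j-1}$.

Closed incompressible surfaces in a product $F\times I$ are isotopic to level surfaces \cite{Wa}. So if every component of $\partial Q_j$ is boundary-parallel in $Q_{j-1}$, then $Q_j$ lies in a collar and is itself a product. In that case $j=k$, since $Q_{j+1}$ would be a deformation retract of $Q_j$.

Thus, for $1<j<k$, some component $F_j$ of $\partial Q_j$ is not boundary-parallel in $Q_{j-1}$. No two of these are parallel in $M$. Indeed, a product between $F_j$ and an earlier $F_i$ would be cut by $\partial Q_{j-1}$ into smaller products, one of which would make $F_j$ boundary-parallel in $Q_{j-1}$. Hence $k\leq\kappa+2$.
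\end{proof}

\section{Proof of Theorem \ref{extend}}\label{sec:extend}

It remains to remove the tori. If $M$ is a solid torus, we pass directly to Stage 4. So assume that $\partial M$ is incompressible.

\step{Stage 1. The JSJ tori.} Use Corollary~\ref{free}(1) to cut $M$ provisionally along bounded essential tori, one at a time, until none remain. This happens at most $\kappa$ times. Each JSJ torus can be isotoped off the resulting family, and so is parallel to one of its members. Hence the JSJ tori are isotopic to a subfamily.

Do the same in $M'$. By uniqueness of the JSJ decomposition and Lemma~\ref{torus}, we may adjust $h$ so that the JSJ tori are controlled. Cut along these tori only. Each piece is now Seifert fibred or hyperbolic.

\step{Stage 2. Seifert fibred pieces with disconnected boundary.} By Lemma~\ref{annuli}(1), there is a bounded essential annulus $A$ joining two boundary components $T_1$ and $T_2$. By Lemma~\ref{annuli}(2), we may adjust $h$ so that $h(A)$ is bounded. Relative to $\partial A$, the map $h|A$ is isotopic to a bounded map composed with a power of the Dehn twist. Remove this power by twisting along a torus parallel to $T_1$, in the direction of $\partial A$. Now $A$ is controlled.

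Cutting along $A$ leaves a Seifert fibred piece with one boundary component fewer. After at most $\kappa$ such steps, every Seifert fibred piece is a solid torus or a torus knot exterior.

\step{Stage 3. Torus knot exteriors and hyperbolic pieces.} Remove a bounded collar from each such piece, leaving a manifold $Y$. Do the same on the other side, and adjust $h$ to match them. Any isotopy of $h|Y$ now extends over the collar to an adjustment of $h$.

We shall find a surface $S\subset Y$, and an isotopy of $h|Y$, after which $S$ and $\partial Y$ are controlled. The complement of $S$ in $Y$ will have no $\Z^2$ in its fundamental group. We then cut along $\partial Y$ and $S$, and apply Stage 2 once to turn the collars into solid tori.

\vskip 6pt
\emph{Suppose that $Y$ is a torus knot exterior.} Let $S$ be its essential annulus. By Lemma~\ref{annuli}(3), we may assume that $S$ and $h(S)$ are bounded. Since the isotopy may move $\partial S$, we may also make $h|S$ bounded. Now $S$ cuts $Y$ into two solid tori, each meeting $\partial Y$ in an annulus $B$. Up to isotopy, $h|B$ is a bounded map composed with $k$ Dehn twists. The meridian of the solid torus is bounded, has non-zero algebraic intersection with the core of $B$, and is sent to a bounded meridian. So $|k|$ is bounded.

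\vskip 6pt
\emph{Suppose that $Y$ is hyperbolic.} Choose a bounded cocycle whose class $\xi\in H^1(Y;\Z)$ is non-zero on every boundary torus. Consider the oriented surfaces dual to $\xi$ whose components all have negative Euler characteristic. Among these, choose $S$ to minimise $|\chi(S)|$ and then to maximise the number of boundary curves. Then $|\chi(S)|$ is bounded, $S$ is essential and meets every boundary torus, and each component of $S$ is non-separating.

Every parabolic simple closed curve in $S$ is boundary-parallel in $S$. Otherwise the annulus theorem gives an embedded annulus, with interior disjoint from $S$, that joins a non-peripheral essential curve of $S$ to $\partial Y-\partial S$; see \cite[Lemma 2.1]{CoL} or \cite[Section 2]{FKP}. Surgery along this annulus would preserve $\xi$ and $\chi$, keep the Euler characteristic of every component negative, and add two boundary curves.

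If some component of $S$ is a fibre, replace $S$ by that component and $\xi$ by its dual class. Every $\Z^2$ in $\pi_1(Y)$ is peripheral, so $\xi$ is non-zero on it. Hence the complement of $S$ carries no $\Z^2$. By Corollary~\ref{free}(2), we may assume that $S$ and $h(S)$ are bounded.

Give $Y$ its own triangulation and the one pulled back by $h$. Let $F$ be a component of $S$, and choose markings $\tau_0$ and $\tau_1$ of $F$ that are bounded in the respective triangulations. After an isotopy, they have the same vertices. Proposition~\ref{geometry} and Theorem~\ref{key}(b) give an element $g$ normalising $H=\pi_1(F)$.

Suppose that $g\notin H$. Then $F$ has two disjoint compact lifts to the cover of $Y$ corresponding to $H$, and these cobound a product \cite{Wa}. So the result of cutting $Y$ along $F$ is finitely covered by a product, and is an $I$-bundle \cite[Chapter 10]{He}. As $F$ is non-separating, it is a fibre, and $S=F$. Up to an inner automorphism of $H$, conjugation by $g$ is then induced by a power of the monodromy. This power is realised by an isotopy of $Y$.

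We may therefore assume that $g\in H$. By Lemma~\ref{surface}(b), a further isotopy makes $h|F$ bounded. So $S$ is controlled.

Finally, $\partial S$ cuts $\partial Y$ into annuli. Subdivide so that the two triangulations agree on $S$, and apply Corollary~\ref{agree} with $X=S$. In each annulus $B$, take spanning arcs $\alpha_0$ and $\alpha_1$, with the same ends, that are bounded in the respective triangulations. Then $\alpha_1\simeq b^k\alpha_0$, where $b$ is a boundary loop of $B$, and so is parabolic. The element $b^k$ moves the image under $u_0$ of their initial vertex a bounded distance. By Lemma~\ref{orbit}, $|k|$ is bounded. So $h|B$ is isotopic relative to $\partial B$ to a bounded map, and $\partial Y$ is controlled.

\step{Stage 4. The remaining pieces.} No $\Z^2$ is left, so Proposition~\ref{notori} cuts everything into balls. By Corollary~\ref{cone}, we may adjust $h$ to be bounded on these. Gluing back gives the required homeomorphism.

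\vskip 6pt
We finish by counting exponentials. The longest chain of estimates occurs when a surface is controlled by hyperbolic geometry. Allow a whole exponential for each polynomial increase. Then the numbers needed are at most:
\begin{itemize}
\item 7 to choose the surface, its image and the markings;
\item 2 to form $\hat Q$;
\item 8 for Proposition~\ref{geometry}, and 3 for Corollary~\ref{agree};
\item 8 for Theorem~\ref{key}, and 2 for Lemma~\ref{surface}.
\end{itemize}
The total is 30, and no step runs through this chain more than twice. So 100 exponentials per step suffice.

Counting the provisional cuts, the four stages use at most $5\kappa$ steps. The final homeomorphism therefore has size at most $\exp^{(500\kappa)}(m)\leq\exp^{(10^{11}n)}(m)$. \qed

\section{Comparing two markings of a surface}\label{sec:count}

This section proves Theorem~\ref{key}. We treat cases (a) and (b) together.

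\step{Step 1. A sequence of metrics.} View $\HH$ as the projectivisation of the future cone in $\R^{3,1}$, and lift $u_0$ and $u_1$ to unit vectors. Given a marking, extend a map on $\tilde V$ affinely over the triangles, and projectivise. This gives a map $F\to\HH/\Gamma$ that sends each triangle to a geodesic triangle, of area less than $\pi$.

Any two markings are related by flips \cite{Ha}. To realise a flip, regard its two triangles as a square. The maps before and after the flip are affine on the four triangles cut out by the diagonals, and so is each map in the linear homotopy between them. Pass from $\tau_0$ to $\tau_1$ in this way, keeping $u_0$ fixed. Then move $u_0$ linearly to $u_1$. Every map in the resulting path has bounded area. By convexity of distance in $\HH$, it also has bounded boundary length.

Pull back the hyperbolic metric by each of these maps, and add a small multiple of a fixed metric on $F$ to make it non-degenerate. Sample the path finely, and approximate from above by piecewise Euclidean metrics. We obtain metrics $\sigma_0,\dots,\sigma_q$ on $F$ with the following properties.
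\begin{itemize}
\item Consecutive metrics are 2-bilipschitz.
\item Each has area and boundary length at most $a$, where $a$ is bounded.
\item Each admits a 1-Lipschitz map to $\HH/\Gamma$ that induces the inclusion $H\leq\Gamma$. In case (a), the lifted map agrees with $u_0$ on $\tilde V$.
\item The triangles of $\tau_0$ have bounded diameter and perimeter in $\sigma_0$, as do those of $\tau_1$ in $\sigma_q$.
\end{itemize}
We have no bound on $q$.

\step{Step 2. A core of bounded diameter.} Fix one of the metrics $\sigma_j$. By Proposition~\ref{geometry}(3), a simple closed curve of length less than $1/R$ is not loxodromic. So it bounds a disc or, in case (b), cuts off a collar of a boundary component.

Consider the level sets of the distance from $\partial F$. By the coarea formula, every interval of length $aR+1$ contains a level that is a 1-manifold, possibly empty, of total length less than $1/R$. Choose such levels $r_1<r_2<\cdots$, and put $r_0=0$, so that $r_{i+1}-r_i\leq2aR+2$. Remove from $F$ all the discs and collars cut off by the curves at levels $r_1,r_2,\dots$. These regions are nested or disjoint. What remains is a connected subsurface $C_j$, which lies between two consecutive levels $r_i$ and $r_{i+1}$. Its boundary has length at most $a+2$. In case (a), it contains $\partial F$.

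From any point of $C_j$, follow a shortest path to $\partial F$. Within distance $2aR+2$ it reaches a component of $\partial C_j$ at level $r_i$. This component does not bound a removed disc, since the path reaches $\partial F$ without returning to that level. There are at most $|V|$ such components. As $C_j$ is connected, its intrinsic diameter is at most a bounded number $D$, independent of $j$.

\step{Step 3. Short generators.} Let $V_j$ be $V$ in case (a), and a single point of $C_j$ in case (b). Put $\ell=2D+a+3$. Let $G_j$ be the set of homotopy classes of paths with ends in $V_j$ and $\sigma_j$-length at most $\ell$. In case (b), $G_j$ generates $H$. Since $H$ is non-abelian, Lemma~\ref{pair} shows that the basepoint lifts to a point of $\HH$ within $R+\ell$ of $\Gamma o$.

\emph{Claim. A path with ends in $V_j$ and bounded $\sigma_j$-length is a product of boundedly many elements of $G_j$.}

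Cut the path at boundedly many points of $C_j$, so that each piece either has length at most 1 or lies in a removed disc or collar. Join the cut points to $V_j$ by paths of length at most $D$. A piece of length at most 1 gives an element of $G_j$. So does a piece in a disc, after homotoping it into $\partial C_j$. A piece in a collar gives $b^k\gamma$, where $b,\gamma\in G_j$ and $b$ is parabolic. Then $b^k$ moves the basepoint a bounded distance, so $|k|$ is bounded by Lemma~\ref{orbit}. This proves the claim.

\step{Step 4. Counting.} In case (a), let $w_j$ be the maximum of $|\gamma|_{\tau_0}$ over $\gamma\in G_j$. In case (b), regard $G_j$ as a subset of $H$, defined up to conjugation, and put
$$w_j=\min_g\,\max_{\gamma\in G_j}\,|g\gamma g^{-1}|_{\tau_0},$$
where $g$ ranges over the normaliser of $H$ in $\Gamma$. We make three observations.

\emph{The number $w_0$ is bounded.} The metric $\sigma_0$ has bounded diameter, so we may move the basepoint to $p$. The points of $u_0(\tilde V)$ are a bounded distance from $\Gamma o$, by Proposition~\ref{geometry}(2) or Lemma~\ref{pair}. So, by Lemma~\ref{orbit}, a lifted path of bounded $\sigma_0$-length meets boundedly many lifted triangles of $\tau_0$.

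\emph{There is a bounded $K\geq1$ such that $w_{j+1}\leq Kw_j$ for all $j$.} The elements of $G_{j+1}$ have $\sigma_j$-length at most $2\ell$, so this follows from the claim. In case (b) we must first move the basepoint. The cores $C_j$ and $C_{j+1}$ meet, since each carries $H$, whereas the removed regions carry only cyclic groups. So the two basepoints are a bounded distance apart.

\emph{The numbers $w_j$ take at most $\nu$ values, where $\nu$ is bounded.} In case (a), every $G_j$ consists of classes to which $u_0$ gives length at most $\ell$. By Lemma~\ref{orbit} there are boundedly many such classes, and so boundedly many possibilities for $G_j$. In case (b), some $\Gamma$-conjugate of $G_j$ consists of elements that move $o$ by at most $2R+3\ell$. So there are boundedly many possibilities up to conjugacy in $\Gamma$. An element that conjugates $G_j$ to $G_{j'}$ normalises $H$, because both sets generate $H$. In that case $w_j=w_{j'}$.

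The sequence $w_0,w_1,\dots,w_q$ thus reaches a new maximum fewer than $\nu$ times, and each time the maximum grows by a factor of at most $K$. Hence $w_q\leq K^\nu w_0$, which is bounded.

Finally, $\sigma_q$ has bounded diameter and the edges of $\tau_1$ have bounded $\sigma_q$-length. By the claim, these edges in case (a), and the elements of $G(\tau_1)$ in case (b), are products of boundedly many elements of $G_q$. This proves Theorem~\ref{key}, and with it Theorems~\ref{extend} and~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BR} S. Basu and M.-F. Roy, \emph{Bounding the radii of balls meeting every connected component of semi-algebraic sets}, J. Symbolic Comput. 45 (2010), 1270--1279.

\bibitem{Ca} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996), 751--778.

\bibitem{CoL} D. Cooper and D. Long, \emph{Virtually Haken Dehn-filling}, J. Differential Geom. 52 (1999), 173--187.

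\bibitem{CL} A. Coward and M. Lackenby, \emph{An upper bound on Reidemeister moves}, Amer. J. Math. 136 (2014), 1023--1066.

\bibitem{Da} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Dr} A. Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.

\bibitem{FKP} D. Futer, E. Kalfagianni and J. Purcell, \emph{Quasifuchsian state surfaces}, Trans. Amer. Math. Soc. 366 (2014), 4323--4343.

\bibitem{Ga} H. Garland, \emph{A rigidity theorem for discrete subgroups}, Trans. Amer. Math. Soc. 129 (1967), 1--25.

\bibitem{HL} J. Hass and J. Lagarias, \emph{The number of Reidemeister moves needed for unknotting}, J. Amer. Math. Soc. 14 (2001), 399--428.

\bibitem{HLP} J. Hass, J. Lagarias and N. Pippenger, \emph{The computational complexity of knot and link problems}, J. ACM 46 (1999), 185--211.

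\bibitem{Ha} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem{He} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{JT} W. Jaco and J. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. 39 (1995), 358--406.

\bibitem{Ku} G. Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J. Math. 301 (2019), 189--241.

\bibitem{La} M. Lackenby, \emph{A polynomial upper bound on Reidemeister moves for each link type}, arXiv:2602.09923.

\bibitem{Ma} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.

\bibitem{Mi1} A. Mijatovi\'c, \emph{Triangulations of Seifert fibred manifolds}, Math. Ann. 330 (2004), 235--273.

\bibitem{Mi2} A. Mijatovi\'c, \emph{Triangulations of fibre-free Haken 3-manifolds}, Pacific J. Math. 219 (2005), 139--186.

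\bibitem{Mi3} A. Mijatovi\'c, \emph{Simplicial structures of knot complements}, Math. Res. Lett. 12 (2005), 843--856.

\bibitem{Sc} J. Scull, \emph{The homeomorphism problem for hyperbolic manifolds I}, arXiv:2108.00779.

\bibitem{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{We} A. Weil, \emph{On discrete subgroups of Lie groups (II)}, Ann. of Math. 75 (1962), 578--602.

\end{thebibliography}

\end{document}
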